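\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\res}{Res}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}
\allowdisplaybreaks

\title{Hypergraph Characteristic Polynomials without Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cooper and Dutle proved that the characteristic polynomial of a $k$-uniform
hypergraph has no terms of codegree $1,\ldots,k-1$, and that its coefficients of
codegree $k$ and $k+1$ count edges and simplices. We give a short proof that uses
only the elementary rules for manipulating resultants. It needs no generalized
traces and no enumeration of Eulerian cycles or trees: the factor $k^{k-2}$ in the
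theorem appears as the number of $(k-1)$-tuples of $k$-th roots of unity with a
given product. As a supplement, we evaluate the constant attached to the simplex
as a single sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The characteristic polynomial of a graph with $n$ vertices, $a$ edges and $b$
triangles begins $\lambda^n-a\lambda^{n-2}-2b\lambda^{n-3}$. One sees this by
expanding a determinant. For a $k$-uniform hypergraph, the determinant gives way
to a resultant \cite{Qi}, which has no comparably simple expansion. Even so,
Cooper and Dutle \cite[Theorems 3.12, 3.13, 3.15 and 3.17]{CD} found the analogous
description of the leading coefficients. We regard this as the main theorem of
their paper, and we prove all of it below, as Theorems \ref{valent} and
\ref{main}. Their results on the largest eigenvalue are a separate matter, which
we do not discuss.

The original proof rests on a formula of Morozov and Shakirov \cite{MS}, which
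expresses the logarithm of a resultant through differential operators acting on
the traces of powers of a generic matrix. The terms that survive are identified
with Eulerian cycles, and these are counted by the BEST Theorem and Cayley's
Formula. Shao, Qi and Hu \cite{SQH} recast the traces as sums over closed walks.
Clark and Cooper \cite{CC1,CC2} went on to describe every coefficient, and Cooper,
Guo and Okur \cite{CGO} interpreted that description using heaps of pieces. All of
these arguments depend on \cite{MS}. For special hypergraphs there is a second
method, the Poisson product formula \cite{BFWZ,BC,CD2}, which requires an analysis
of a quotient algebra or of the multiplicities of solutions. In \cite{BFWZ}, for
instance, $k^{k-2}$ counts the critical configurations of a chip-firing game.

Our proof uses none of these tools, and has two steps. Multiplying one variable
by a root of unity shows that only a repeated edge and a simplex can contribute to
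the coefficients in question. Multiplying each equation by its own variable then
splits the resultant of one edge into linear factors. Both devices have
precedents. The first is an instance of Shao's diagonal similarity \cite{Shao}.
The second is the construction behind the principal $A$-determinant of Gelfand,
Kapranov and Zelevinsky \cite[Chapter 10]{GKZ}, and we follow it by subtracting
equations and factoring the differences, as Bus\'e and Karasoulou \cite{BK} do for
symmetric systems. The plan of first listing the multi-subgraphs that can
contribute is that of \cite{CD}. Our contribution is to show that these elementary
moves suffice for the whole theorem.

Section 2 collects the rules for resultants, and Section 3 contains the complete
proof. Section 4, on which the proof does not depend, takes a closer look at the
single edge and the simplex. Section 5 poses two questions.

\section{Resultants and Characteristic Polynomials}

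\subsection{Rules for the Resultant}

Let $F_1,\ldots,F_n\in\mathbb{C}[x_1,\ldots,x_n]$ be forms of positive degrees
$d_1,\ldots,d_n$. Their \emph{resultant} $\res(F_1,\ldots,F_n)$ is the irreducible
polynomial in their coefficients that vanishes exactly when they have a common
zero $\bx\neq0$, normalized as in (R1) below. It obeys the following standard
rules \cite[\S5]{J}, which are also listed in \cite[\S2.2]{BK}.

\begin{enumerate}
\item[(R1)] $\res(x_1^{d_1},\ldots,x_n^{d_n})=1$, and $\res$ is homogeneous of
degree $d_1\cdots d_n/d_i$ in the coefficients of $F_i$.
\item[(R2)] $\res$ is unchanged when $F_i$ is replaced by $F_i+hF_j$, where
$j\neq i$ and $h$ is a form of degree $d_i-d_j$.
\item[(R3)] $\res(\ldots,F_i'F_i'',\ldots)
=\res(\ldots,F_i',\ldots)\res(\ldots,F_i'',\ldots)$.
\item[(R4)] A linear substitution of determinant $\delta$ in the variables, or a
permutation of sign $\delta$ of the forms, multiplies $\res$ by
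$\delta^{d_1\cdots d_n}$.
\end{enumerate}
In particular, we may relabel the forms and the variables simultaneously. We also
need the rule for removing a variable, in which a bar means that $x_n$ is set to
zero.
\begin{enumerate}
\item[(R5)] $\res(F_1,\ldots,F_{n-1},x_n)=\res(\bar F_1,\ldots,\bar F_{n-1})$.
\end{enumerate}
Indeed, the two sides have the same zeros and the right side is irreducible, so
the left side is a constant times a power of the right. By (R1), the exponent and
the constant are $1$.

\begin{lemma}[cf.\ \cite{Shao}]\label{scale}
If $F_1,\ldots,F_n$ all have degree $d$ and $b_1,\ldots,b_n\neq0$, then replacing
each $F_i$ by $b_i^{-d}F_i(b_1x_1,\ldots,b_nx_n)$ preserves the resultant.
\end{lemma}

\begin{proof}
The substitution multiplies the resultant by $(b_1\cdots b_n)^{d^n}$, by (R4). The
factors $b_i^{-d}$ divide it by the same number, by (R1).
\end{proof}

\subsection{Hypermatrices and Hypergraphs}

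Fix $k\geq2$, and write $[n]=\{1,\ldots,n\}$.

\begin{definition}
The \emph{characteristic polynomial} $\phi_{\cA}(\lambda)$ of a symmetric
hypermatrix $\cA=(a_{i_1\ldots i_k})$, with indices in $[n]$, is the resultant of
the forms
\[
\lambda x_i^{k-1}-\sum_{i_2,\ldots,i_k}a_{ii_2\ldots i_k}x_{i_2}\cdots x_{i_k},
\qquad i\in[n].
\]
\end{definition}

A \emph{$k$-graph} $H$ on $[n]$ is given by a set $E(H)$ of $k$-subsets of $[n]$,
its edges. Its characteristic polynomial $\phi_H$ is obtained by taking
$a_{i_1\ldots i_k}=1/(k-1)!$ when $\{i_1,\ldots,i_k\}$ is an edge, and $0$
otherwise. It is convenient to weight each edge $e$ by a variable $t_e$ and to set
$\lambda=1$. Writing $x^S=\prod_{j\in S}x_j$, this gives the polynomial
\[
D_H=\res(F_1,\ldots,F_n),\qquad
F_i=x_i^{k-1}-\sum_{e\ni i}t_e\,x^{e\setminus\{i\}}.
\]
By (R1), $D_H$ has constant term $1$, and
\begin{equation}\label{dehom}
\phi_H(\lambda)=\lambda^N D_H(1/\lambda,\ldots,1/\lambda),\qquad N=n(k-1)^{n-1}.
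\end{equation}
The \emph{codegree $d$ coefficient} $c_d$, that is, the coefficient of
$\lambda^{N-d}$ in $\phi_H$, is therefore the sum of the coefficients of the
monomials of degree $d$ in $D_H$.

\section{Coefficients for General Hypergraphs}

\subsection{Valency}

\begin{definition}
A monomial in the variables $a_{i_1\ldots i_k}$, or in the variables $t_e$, is
\emph{$k$-valent} if, for each $v\in[n]$, the total number of occurrences of $v$
in the subscripts of its factors is divisible by $k$.
\end{definition}

\begin{theorem}[Cooper--Dutle]\label{valent}
For the symmetric hypermatrix $\cA$ whose entries are variables, only $k$-valent
monomials occur in the coefficients of $\phi_{\cA}(\lambda)$. Consequently, only
$k$-valent monomials occur in $D_H$.
\end{theorem}

\begin{proof}
Fix $v\in[n]$ and a primitive $k$-th root of unity $\omega$. Apply Lemma
\ref{scale} with $b_v=\omega$ and all other $b_i=1$. Since $b_i^{-(k-1)}=b_i$, it
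says that $\phi_{\cA}$ is unchanged when each $a_{i_1\ldots i_k}$ is multiplied by
$b_{i_1}\cdots b_{i_k}$. A monomial with $r$ occurrences of $v$ is thereby
multiplied by $\omega^r$, so it can appear only if $k$ divides $r$.
\end{proof}

\subsection{Edges and Simplices}

\begin{definition}
A \emph{simplex} of $H$ is a copy in $H$ of the complete $k$-graph on $k+1$
vertices.
\end{definition}

\begin{theorem}[Cooper--Dutle]\label{main}
There is a constant $C_k$, depending only on $k$, such that every $k$-graph $H$ on
$n$ vertices satisfies $c_1=\cdots=c_{k-1}=0$ and
\begin{align*}
c_k&=-k^{k-2}(k-1)^{n-k}\,|E(H)|,\\
c_{k+1}&=-C_k(k-1)^{n-k}\cdot\#\{\text{simplices of }H\}.
\end{align*}
\end{theorem}

The proof requires just one calculation.

\begin{lemma}\label{edge}
If $G$ has $k$ vertices and one edge, of weight $t$, then
$D_G=(1-t^k)^{k^{k-2}}$.
\end{lemma}

\begin{proof}
Let $P=x_1\cdots x_k$, so that $F_i=x_i^{k-1}-tP/x_i$. By (R3),
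$\res(x_1F_1,\ldots,x_kF_k)$ is the product of the $2^k$ resultants obtained by
choosing $x_i$ or $F_i$ in each position $i$. Suppose that some $x_j$ is chosen.
It divides $P/x_i$ for all $i\neq j$, so (R2) turns each chosen $F_i$ into
$x_i^{k-1}$, and this resultant is $1$. The one remaining factor is $D_G$. Hence,
by (R2) and (R3),
\begin{align*}
D_G&=\res(x_1^k-tP,\ \ldots,\ x_k^k-tP)\\
&=\res(x_1^k-x_k^k,\ \ldots,\ x_{k-1}^k-x_k^k,\ x_k^k-tP)\\
&=\prod_{\zeta_1,\ldots,\zeta_{k-1}}
\res(x_1-\zeta_1x_k,\ \ldots,\ x_{k-1}-\zeta_{k-1}x_k,\ x_k^k-tP),
\end{align*}
where each $\zeta_i$ runs over the $k$-th roots of unity. In each factor,
substitute $x_i+\zeta_ix_k$ for $x_i$ when $i<k$, and then reduce the last form
modulo $x_1,\ldots,x_{k-1}$. By (R4), (R2) and (R1), the factor equals
\[
\res\bigl(x_1,\ldots,x_{k-1},\ (1-t\zeta_1\cdots\zeta_{k-1})x_k^k\bigr)
=1-t\zeta_1\cdots\zeta_{k-1}.
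\]
Every $k$-th root of unity $\zeta$ occurs $k^{k-2}$ times as
$\zeta_1\cdots\zeta_{k-1}$, and $\prod_\zeta(1-t\zeta)=1-t^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
View a monomial of $D_H$ of degree $d$, where $1\leq d\leq k+1$, as a multiset of
$d$ edges. Since $d<2k$, Theorem \ref{valent} shows that each vertex it covers has
degree exactly $k$. Counting incidences, we see that it covers exactly $d$
vertices, so $d\geq k$. This proves $c_1=\cdots=c_{k-1}=0$. If $d=k$, the monomial
is $t_e^k$ for some edge $e$. If $d=k+1$, each covered vertex is omitted by
exactly one edge, so the monomial is $T_K=\prod_{e\in E(K)}t_e$ for some simplex
$K$.

Let $G$ be a subgraph of $H$ with $m$ vertices, and set $t_e=0$ for
$e\notin E(G)$. This preserves the coefficients of the monomials supported on $G$.
It also makes $F_i=x_i^{k-1}$ for each vertex $i$ outside $G$, so by (R3) and (R5)
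it turns $D_H$ into $D_G^{(k-1)^{n-m}}$.

Take $G$ to be an edge $e$. By Lemma \ref{edge}, the coefficient of $t_e^k$ in
$D_H$ is $-k^{k-2}(k-1)^{n-k}$. Summing over the edges gives $c_k$.

Take $G$ to be a simplex $K$, and write the coefficient of $T_K$ in $D_K$ as
$-(k-1)C_k$. All simplices are isomorphic, so $C_k$ depends only on $k$. By the
first paragraph, $D_K$ has no square-free monomials other than $1$ and $T_K$. The
coefficient of $T_K$ in $D_K^{(k-1)^{n-k-1}}$ is therefore $-C_k(k-1)^{n-k}$.
Summing over the simplices gives $c_{k+1}$.
\end{proof}

\section{Two Special Hypergraphs}

\subsection{The Single Edge}

In \cite[Theorem 4.3]{CD}, the characteristic polynomial of one edge is deduced
from the formula for $c_k$. Here it is just Lemma \ref{edge}, rewritten by means
of \eqref{dehom}.

\begin{corollary}
The $k$-graph with $k$ vertices and one edge has characteristic polynomial
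$\lambda^{k(k-1)^{k-1}-k^{k-1}}(\lambda^k-1)^{k^{k-2}}$.
\end{corollary}

\subsection{The Simplex}

The theorem of Cooper and Dutle does not specify $C_k$; they obtained $C_3$, $C_4$
and $C_5$ by computer. Clark and Cooper \cite{CC2} gave the first general formula,
a sum over derangements, using their Harary--Sachs theorem and the Matrix-Tree
Theorem. The method of Lemma \ref{edge} leads to a single sum.

\begin{theorem}\label{constant}
For every $k\geq2$,
\[
(k-1)C_k=(-k-1)^{k-1}+\sum_{j=0}^k\frac{k!}{j!}\,k^{k-j}(-k-1)^j.
\]
\end{theorem}

For $k=2,\ldots,6$ this gives $C_k=2$, $21$, $588$, $28230$, $2092206$, in
agreement with the values in \cite{CD,CC2}.

For this theorem only, we use two further classical facts. The first is the
Poisson formula \cite[Chapter 3, Theorem 3.4]{CLO}. Let $G_1,\ldots,G_{m+1}$ be
forms of degree $k$ in $x_1,\ldots,x_m,z$, and suppose that
$\rho=\res(G_1(\bx,0),\ldots,G_m(\bx,0))\neq0$. If the equations
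$G_1(\bx,1)=\cdots=G_m(\bx,1)=0$ have $k^m$ distinct solutions, then
\[
\res(G_1,\ldots,G_{m+1})=\rho^k\prod_{\bx}G_{m+1}(\bx,1),
\]
the product being over those solutions. The second is Lagrange inversion
\cite[\S5.4]{St}: if $S(w)=w\,\psi(S(w))$ with $\psi(0)\neq0$, then
$[w^m]f(S(w))=\frac1m[y^{m-1}]f'(y)\psi(y)^m$ for every power series $f$ and every
$m\geq1$.

\begin{proof}[Proof of Theorem \ref{constant}]
Let $m=k+1$, let $K$ be the simplex on $[m]$, and let $t_i$ be the weight of the
edge omitting $i$. We write $\equiv$ for congruence of power series modulo
$(t_1^2,\ldots,t_m^2)$, and set
\[
T=t_1\cdots t_m,\qquad P=x_1\cdots x_m,\qquad
g_i=x_i^k+\frac{t_iP}{x_i},\qquad s=\sum_{i=1}^m\frac{t_iP}{x_i}.
\]
Then $x_iF_i=g_i-s$. Expand $R=\res(g_1-s,\ldots,g_m-s)$ into $2^m$ factors, as in
Lemma \ref{edge}. Choosing $x_j$ lets us delete, by (R2), every term carrying a
weight other than $t_j$. Thus the factor is $1$ if two or more variables are
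chosen. If $x_j$ is the only one, the factor is $(1-t_j^k)^{k^{k-2}}\equiv1$, by
(R5) and Lemma \ref{edge}. Hence
\begin{equation}\label{R}
R\equiv D_K\equiv1-(k-1)C_kT.
\end{equation}

When all $t_i\neq0$, Lemma \ref{scale} with $b_i^m=-t_i$ turns $g_i$ into
$x_i^{m-1}-(b_1\cdots b_m)P/x_i$. These are the forms of a single edge of size
$m$, so Lemma \ref{edge} gives the polynomial identity
\begin{equation}\label{rho}
\rho:=\res(g_1,\ldots,g_m)=\bigl(1-(-1)^mT\bigr)^{m^{m-2}}\equiv1-(-m)^{k-1}T.
\end{equation}

Now let the $t_i$ be small, so that $R\neq0$ and $\rho\neq0$, and add a variable
$z$. For no $\theta\in\mathbb{C}$ do $g_1-s,\ldots,g_m-s,z^k-\theta s$ have a
nontrivial common zero. Their resultant, a polynomial in $\theta$, is therefore
constant, and at $\theta=0$ it equals $R^k$. Taking $\theta=1$ and subtracting the
last form from the others, we find
\begin{equation}\label{poisson}
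R^k=\res(g_1-z^k,\ldots,g_m-z^k,\ z^k-s)=\rho^k\prod_{\bx}\bigl(1-s(\bx)\bigr),
\end{equation}
where $\bx$ runs over the solutions of $g_1=\cdots=g_m=1$. The Poisson formula
applies because, when all $t_i=0$, the solutions are the $k^m$ vectors
$(\zeta_1,\ldots,\zeta_m)$ of $k$-th roots of unity, and the implicit function
theorem extends each of them to a solution analytic in the $t_i$.

Fix one such solution, and let $Z=\zeta_1\cdots\zeta_m$. We have
\[
x_i=\zeta_i\Bigl(1-\frac{t_iP}{x_i}\Bigr)^{1/k}
\equiv\zeta_i\exp\Bigl(-\frac{t_iP}{kx_i}\Bigr).
\]
Thus $P\equiv Ze^{-s/k}$ and $t_i/x_i\equiv t_i/\zeta_i$, which together give
$se^{s/k}\equiv w$, where $w=Z\sum_it_i/\zeta_i$. It follows that $s\equiv S(w)$,
where $S$ is the compositional inverse of $ye^{y/k}$. The only power of $w$
containing $T$ is $w^m$, in which $T$ has coefficient $m!\,Z^{m-1}=m!$. By
Lagrange inversion,
\[
[T]\log(1-s)=-\frac{m!}{m}\,[y^k]\,\frac{e^{-my/k}}{1-y}
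=-k!\sum_{j=0}^k\frac{(-m/k)^j}{j!}
\]
for each of the $k^m$ solutions. Finally, take logarithms in \eqref{poisson} and
compare the coefficients of $T$, using \eqref{R} and \eqref{rho}:
\[
-k(k-1)C_k=-k(-m)^{k-1}-k^{k+1}k!\sum_{j=0}^k\frac{(-m/k)^j}{j!}.
\]
Division by $-k$ completes the proof.
\end{proof}

\section{Conclusion and Open Problems}

The coefficients through codegree $k+1$ follow from the formal rules for
resultants alone. The trace formula still gives more, since it describes every
coefficient. This suggests two questions.
\begin{enumerate}
\item Can the full Harary--Sachs theorem of \cite{CC1} be derived as directly from
(R1)--(R5)?
\item Which $k$-valent multihypergraphs, besides a repeated edge and a simplex,
have coefficients that can be found by passing from $F_i$ to $x_iF_i$? Those with
$k+2$ edges are the first to try.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BFWZ} Y.-H. Bao, Y.-Z. Fan, Y. Wang and M. Zhu, A combinatorial method
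for computing characteristic polynomials of starlike hypergraphs,
\emph{J. Algebraic Combin.} 51 (2020); arXiv:1806.06199.

\bibitem{BC} C. Bu and L. Chen, The reduced formula of the characteristic
polynomial of hypergraphs and the spectrum of hyperpaths, arXiv:1812.09013.

\bibitem{BK} L. Bus\'e and A. Karasoulou, Resultant of an equivariant polynomial
system with respect to the symmetric group, \emph{J. Symbolic Comput.} 76 (2016);
arXiv:1407.2799.

\bibitem{CC1} G. J. Clark and J. Cooper, A Harary--Sachs theorem for hypergraphs,
\emph{J. Combin. Theory Ser. B} 149 (2021); arXiv:1812.00468.

\bibitem{CC2} G. J. Clark and J. Cooper, Applications of the Harary--Sachs theorem
for hypergraphs, \emph{Linear Algebra Appl.} 649 (2022); arXiv:2107.10781.

\bibitem{CD} J. Cooper and A. Dutle, Spectra of uniform hypergraphs,
\emph{Linear Algebra Appl.} 436 (2012), 3268--3292; arXiv:1106.4856.

\bibitem{CD2} J. Cooper and A. Dutle, Computing hypermatrix spectra with the
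Poisson product formula, \emph{Linear Multilinear Algebra} 63 (2015);
arXiv:1301.4590.

\bibitem{CGO} J. Cooper, K. Guo and U. Okur, Characteristic polynomials and
hypergraph generating functions via heaps of pieces, arXiv:2411.03567.

\bibitem{CLO} D. Cox, J. Little and D. O'Shea, \emph{Using Algebraic Geometry},
2nd ed., Springer, 2005.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky,
\emph{Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, 1994.

\bibitem{J} J.-P. Jouanolou, Le formalisme du r\'esultant, \emph{Adv. Math.} 90
(1991), 117--263.

\bibitem{MS} A. Morozov and Sh. Shakirov, Analogue of the identity Log Det = Trace
Log for resultants, \emph{J. Geom. Phys.} 61 (2011), 708--726.

\bibitem{Qi} L. Qi, Eigenvalues of a real supersymmetric tensor,
\emph{J. Symbolic Comput.} 40 (2005), 1302--1324.

\bibitem{Shao} J.-Y. Shao, A general product of tensors with applications,
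\emph{Linear Algebra Appl.} 439 (2013); arXiv:1212.1535.

\bibitem{SQH} J.-Y. Shao, L. Qi and S. Hu, Some new trace formulas of tensors with
applications in spectral hypergraph theory, \emph{Linear Multilinear Algebra} 63
(2015); arXiv:1307.5690.

\bibitem{St} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol. 2, Cambridge
University Press, 1999.

\end{thebibliography}

\end{document}
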